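\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.05in]{geometry}
\def\Z{\mathbb Z}
\def\N{\mathbb N}
\def\F{\mathbb F}
\def\cA{\mathcal A}
\def\cL{\mathcal L}
\def\bX{\mathbf X}
\def\bu{\mathbf u}
\def\bz{\mathbf z}
\def\G{\Gamma_p}
\newcommand{\res}[1]{\langle #1\rangle}
\newcommand{\fl}[1]{\lfloor #1\rfloor}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}{Corollary}[section]

\begin{document}

\title{An exact $p$-adic form of Gauss' hypergeometric identity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Mao and Pan evaluated the truncated Gauss series modulo $p^2$ by means of the $p$-adic gamma function. We show that their congruence comes from an exact identity. For every odd prime $p$, all $\alpha,\beta,\gamma\in\Z_p$ and every $N$ with $(\gamma)_N\neq0$,
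$$
D\sum_{k=0}^{N}\frac{(\alpha)_k(\beta)_k}{k!\,(\gamma)_k}
=K\sum_{k=0}^{\fl{N/p}}\frac{(\alpha^*)_k(\beta^*)_k}{k!\,(\gamma^*)_k}
+\frac{(\alpha)_{N+1}(\beta)_{N+1}}{N!\,(\gamma)_N}\,E(\alpha,\beta,\gamma,N).
$$
Here $*$ is Dwork's dash operation, $D$ and $K$ are explicit, and $E$ is integral and locally analytic in all four variables. We deduce Gauss congruences modulo arbitrarily high powers of $p$, and a Dwork-type congruence with the optimal modulus $p^{2r}$. We also determine the error in the Mao--Pan congruence modulo $p^3$, relate the remainder to regulators of Fermat curves, and prove a similar identity for Dougall's ${}_7F_6$ sum. Finally, a conjecture of Koblitz is shown to hold for almost all parameters, but to fail on a dense $G_\delta$ set.
\end{abstract}

\maketitle

\section{Introduction}

For $k\in\N=\{0,1,2,\ldots\}$, write $(x)_k=x(x+1)\cdots(x+k-1)$. The summation theorem of Gauss \cite[Theorem 2.2.2]{AAR} reads
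$$
{}_2F_1\bigg[\begin{matrix}\alpha&\beta\\&\gamma\end{matrix}\bigg|\,1\bigg]
:=\sum_{k=0}^\infty\frac{(\alpha)_k(\beta)_k}{k!\,(\gamma)_k}
=\frac{\Gamma(\gamma)\Gamma(\gamma-\alpha-\beta)}{\Gamma(\gamma-\alpha)\Gamma(\gamma-\beta)},
\qquad\Re(\gamma-\alpha-\beta)>0.
$$
Our subject is the arithmetic of the truncated series
$$
F_N=F_N(\alpha,\beta,\gamma):={}_2F_1\bigg[\begin{matrix}\alpha&\beta\\&\gamma\end{matrix}\bigg|\,1\bigg]_N
=\sum_{k=0}^Nt_k,\qquad t_k=\frac{(\alpha)_k(\beta)_k}{k!\,(\gamma)_k}.
$$
When the series terminates, it is summed by the Chu--Vandermonde identity
\begin{equation}\label{CV}
F_N(-m,\beta,\gamma)=\frac{(\gamma-\beta)_m}{(\gamma)_m},\qquad m=0,1,\ldots,N.
\end{equation}

From now on $p$ is an odd prime and $\nu_p$ is the $p$-adic valuation. For $x\in\Z_p$, we denote by $\res{x}_{p^r}$ the residue of $x$ in $\{0,1,\ldots,p^r-1\}$, and by $x^*=(x+\res{-x}_p)/p$ its Dwork dash. Morita's gamma function \cite[Chapter 7]{Robert} is the continuous function $\G:\Z_p\to\Z_p^\times$ with $\G(0)=1$ and
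\begin{equation}\label{FE}
\frac{\G(x+1)}{\G(x)}=\begin{cases}-x,&\text{if }p\nmid x,\\-1,&\text{if }p\mid x.\end{cases}
\end{equation}
It satisfies the reflection formula
\begin{equation}\label{refl}
\G(x)\G(1-x)=(-1)^{\res{-x}_p-1}.
\end{equation}

Answering conjectures of Rodriguez-Villegas, Mortenson \cite{Mortenson} evaluated $F_{p-1}(\alpha,1-\alpha,1)$ modulo $p^2$ for $\alpha=\frac12,\frac13,\frac14,\frac16$. Liu \cite{Liu} treated the same four series truncated at $np-1$. Z.-H. Sun extended Mortenson's result to arbitrary $\alpha$, first modulo $p^2$ \cite{Sun14} and then modulo $p^3$ \cite{SunE}.

Mao and Pan \cite{MP} removed the relation between the parameters. Let
$$
a=\res{-\alpha}_p,\qquad b=\res{-\beta}_p,\qquad c=\res{-\gamma}_p,
$$
and let $e_1=\lceil(a-c)/p\rceil$, $e_2=\lceil(b-c)/p\rceil$ and $e_3=\lceil(a+b-c)/p\rceil$. Put
\begin{align*}
K&=p^{e_3}(\gamma^*-\alpha^*-\beta^*)_{e_3}\cdot
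\frac{\G(\gamma)\G(\gamma-\alpha-\beta)}{\G(\gamma-\alpha)\G(\gamma-\beta)},\\
D&=p^{e_1+e_2}(\gamma^*-\alpha^*)_{e_1}(\gamma^*-\beta^*)_{e_2}.
\end{align*}
In this notation, their $p$-adic Gauss identity \cite[Theorems 1.1 and 4.1]{MP} is
\begin{equation}\label{MPc}
F_c(\alpha,\beta,\gamma)\equiv K\pmod{p^2}\qquad\text{if }a,b\leq c\text{ and }p\nmid\gamma.
\end{equation}
Its basic case is $\gamma=1$, $c=p-1$. Pan, Tauraso and Wang \cite{PTW} later obtained higher moduli for several other congruences of \cite{MP}.

The congruence \eqref{MPc} has a fixed modulus, a single point of truncation, and a hypothesis on the residues. We shall remove all three restrictions. For $h\in\N$, let $\cA_h$ be the set of power series over $\Z_p$, in any given finite set of variables, such that the coefficient of each monomial of total degree $g\geq1$ has valuation at least
\begin{equation}\label{type}
g-\frac{g+h-1}{p-1}.
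\end{equation}
We say that $f:\Z_p^s\to\Z_p$ is \emph{of type $h$} if, for every $\bu\in\Z^s$, the function $\bX\mapsto f(\bu+p\bX)$ on $\Z_p^s$ is given by a series in $\cA_h$. Set
$$
T_N=\frac{(\alpha)_{N+1}(\beta)_{N+1}}{N!\,(\gamma)_N}.
$$
We write $F_n^*$, $t_n^*$, $T_n^*$ for $F_n$, $t_n$, $T_n$ with each parameter replaced by its dash.

\begin{theorem}\label{main}
Let $p$ be an odd prime. There is a unique function $E:\Z_p^4\to\Z_p$ of type $2$ such that
\begin{equation}\label{exact}
D\cdot F_N=K\cdot F_{\fl{N/p}}^*+T_N\cdot E(\alpha,\beta,\gamma,N)
\end{equation}
for all $\alpha,\beta,\gamma\in\Z_p$ and $N\in\N$ with $(\gamma)_N\neq0$.
\end{theorem}

For example, if $a,b\leq c$ and $N=c$, then $D=F_0^*=1$ and $p^2\mid T_c$, which gives \eqref{MPc}. In general, the integrality of $E$ gives a congruence modulo $T_N$ for each $N$, and the analyticity of $E$ links these congruences to one another to all orders. The prime $2$ must be excluded: for $p=2$, $\alpha=\beta=-2$ and $\gamma=1$ we have $F_1=5$, $K=3$ and $T_1=4$.

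The proof runs as follows. We divide $DF_N-KF^*_{\fl{N/p}}$ by $T_N$, read the sum backwards from $k=N$, and expand it as a Laurent series in the parameters. This expansion converges for every $N\in\Z_p$. For $N\in\N$, the identity \eqref{CV} shows that it has no polar part, and by continuity this remains true on $\Z_p$. A count of degrees then gives the bounds \eqref{type}.

The use of hyperplanes on which a series terminates is due to Mao and Pan \cite{MP} and to Pan, Tauraso and Wang \cite{PTW}. Guo and Zudilin \cite{GZ} use many terminating specializations at once to prove Dwork-type $q$-congruences. The analytic dependence of Frobenius on the parameters goes back to Boyarsky \cite{Boyarsky}. Recently Zheng \cite{Zheng} constructed, by spectral methods, an analytic primitive that plays the role of $E$ for one particular ${}_3F_2$ series.

\section{Main results}

We start with an extension of \eqref{MPc} to higher powers of $p$, in which the right side is still a closed form. A congruence modulo $p^r$ between $p$-adic numbers means that their difference lies in $p^r\Z_p$.

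\begin{theorem}\label{orders}
Let $\alpha,\beta,\gamma\in\Z_p$ and $j,l\in\N$. Suppose that $\max\{a,b\}\leq j\leq c$ and $(\gamma)_{lp+j}\neq0$. If $l\neq p-2$, then
\begin{multline}\label{ordersc}
\sum_{n=0}^l(-1)^n\frac{(\gamma^*)_n(\alpha^*+n+1)_{l-n}(\beta^*+n+1)_{l-n}}{(l-n)!}\cdot F_{np+j}(\alpha,\beta,\gamma)\\
\equiv(1+\alpha^*+\beta^*-\gamma^*)_l\cdot K\pmod{p^{l+2}}.
\end{multline}
If $l=p-2$, then \eqref{ordersc} holds modulo $p^{l+1}$.
\end{theorem}

The case $l=0$, $j=c$ is \eqref{MPc}. As an example with $l=1$, every prime $p\equiv1\pmod{12}$ satisfies
$$
20\,F_{p-1}\big(\tfrac13,\tfrac14,1\big)-12\,F_{2p-1}\big(\tfrac13,\tfrac14,1\big)
\equiv-\frac{7\,\G(\frac5{12})}{\G(\frac23)\G(\frac34)}\pmod{p^3}.
$$
The exception at $l=p-2$ cannot be dropped. For $p=\alpha=\beta=3$, $\gamma=l=1$ and $j=2$, the two sides of \eqref{ordersc} are $-628$ and $1/5$, which differ modulo $27$.

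Next we consider long truncations. For $\gamma=1$, Dwork \cite{Dwork} proved that the quotients $F_{p^r-1}/F^*_{p^{r-1}-1}$ agree with their limit modulo $p^r$ in the ordinary case, that is, when $-\alpha$ and $-\beta$ can be added in base $p$ without carries. Koblitz \cite{Koblitz} showed that this limit is $K$; see also Diamond \cite{Diamond}. Theorem \ref{main} doubles the exponent, in line with the principle of accelerated convergence of Roberts and Rodriguez Villegas \cite{RRV}.

\begin{corollary}\label{dwork}
Let $r\geq1$ and $N=\res{-\gamma}_{p^r}$. Suppose that $\res{-\alpha}_{p^i}$ and $\res{-\beta}_{p^i}$ are at most $\res{-\gamma}_{p^i}$ for $1\leq i\leq r$. Then $F_N\equiv KF^*_{\fl{N/p}}\pmod{p^{2r}}$. In particular, for all $\alpha,\beta\in\Z_p$,
\begin{equation}\label{dworkc}
F_{p^r-1}(\alpha,\beta,1)\equiv K\cdot F_{p^{r-1}-1}(\alpha^*,\beta^*,1)\pmod{p^{2r}}.
\end{equation}
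\end{corollary}

When $\gamma=1$ we omit $\gamma$ from the notation for $F_N$ and $K$. In this case $D=1$, $t_k\in\Z_p$ and $T_{N-1}=N^2t_N$. So the error in \eqref{dworkc} is exactly
\begin{equation}\label{error}
F_{p^r-1}-KF^*_{p^{r-1}-1}=p^{2r}\,t_{p^r}\,E(\alpha,\beta,1,p^r-1),
\end{equation}
and as $r\to\infty$ the last factor tends to
$$
R(\alpha,\beta):=E(\alpha,\beta,1,-1).
$$
For $0\leq a,b\leq p-1$, define
$$
\varepsilon(a,b)=-\binom{a+b}{a}\sum_{i=1}^b\frac1{i^2}-\sum_{i=1}^a\frac1{i^2}\prod_{k=i+1}^a\frac{b+k}{k}.
$$

\begin{theorem}\label{sharp}
{\rm(i)} Let $p\geq5$. Then $E(\alpha,\beta,1,x)\equiv\varepsilon(a,b)\pmod p$ whenever $x\equiv-1\pmod p$. In particular, for all $\alpha,\beta\in\Z_p$,
\begin{equation}\label{p3}
F_{p-1}(\alpha,\beta)\equiv K+(\alpha+a)(\beta+b)\,\varepsilon(a,b)\pmod{p^3}.
\end{equation}

\noindent{\rm(ii)} Let $p\geq5$. Then $p$ divides $\varepsilon(a,b)$ for fewer than $2p^{5/3}$ of the $p^2$ pairs $(a,b)$.

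\smallskip\noindent{\rm(iii)} For every odd $p$, the set where $R\neq0$ is open, dense and of full Haar measure in $\Z_p^2$.
\end{theorem}

The case $\beta=1-\alpha$ of \eqref{p3} is the one evaluated in \cite{SunE}. Since $\varepsilon(1,0)=-1$, and since $t_{p^r}$ is a unit when the base $p$ digits of $-\alpha$ and $-\beta$ in position $r$ are non-zero, the modulus in \eqref{dworkc} is optimal for every $p\geq5$ and every $r$.

The constant $R$ has a geometric meaning. Let $\psi(x)=\G'(x)/\G(x)-\G'(0)$, and for $\gamma=1$ let
$$
G_N(\alpha,\beta)=\psi(\alpha)+\psi(\beta)+\sum_{k=1}^N\frac{t_k-t^*_{k/p}}{k},
$$
where $t^*_{k/p}=0$ if $p\nmid k$.

\begin{theorem}\label{reg}
Let $p\geq5$, $r\geq1$ and $\alpha,\beta\in\Z_p$. Then
$$
G_{p^r-1}(\alpha,\beta)\equiv(1-\alpha-\beta)\,R(1-\alpha,1-\beta)\cdot F_{p^r-1}(\alpha,\beta)\pmod{p^{2r}}.
$$
\end{theorem}

For example, let $\alpha,\beta$ be positive multiples of $1/M$, where $M\mid p-1$ and $\alpha+\beta<1$. Asakura \cite{Asakura} showed that $\lim_r G_{p^r-1}/F_{p^r-1}$ is then a coordinate of the syntomic regulator of the Ross symbol $\{1-z,1-w\}$ on the Fermat curve $z^M+w^M=1$. By Theorem \ref{reg}, this coordinate equals $(1-\alpha-\beta)R(1-\alpha,1-\beta)$.

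Our method also applies to Dougall's ${}_7F_6$ sum, of which \cite{MP} gives analogues modulo $p^2$. For $\alpha_0,\ldots,\alpha_5\in\Z_p$ with $\alpha_1+\cdots+\alpha_5=2\alpha_0+1$, write $a_i=\res{-\alpha_i}_p$, $\beta_i=1+\alpha_0-\alpha_i$ and $\beta_{ij}=1+\alpha_0-\alpha_i-\alpha_j$. Put
$$
S_N=\sum_{k=0}^N(\alpha_0+2k)\prod_{i=0}^5\frac{(\alpha_i)_k}{(\beta_i)_k},\qquad
\Omega=-\frac{\G(1-\alpha_0)\prod_{i=1}^5\G(\beta_i)}{\prod_{1\leq i<j\leq5}\G(\beta_{ij})}.
$$
Let $S_n^*$ be the same sum with $\alpha_i^*,\beta_i^*$ in place of $\alpha_i,\beta_i$.

\begin{theorem}\label{dougall}
Let $p\geq7$. There is a function $E_6:\Z_p^6\to\Z_p$ of type $6$ with the following property. Suppose that

\smallskip\noindent{\rm(i)} $a_0\leq\min\{a_1,\ldots,a_5\}$;\quad
{\rm(ii)} $a_1+\cdots+a_5=2a_0+p-1$;\quad
{\rm(iii)} $\prod_i(\beta_i)_N\neq0$.

\smallskip\noindent Then
$$
S_N=p\,\Omega\cdot S^*_{\fl{N/p}}+\prod_{i=0}^5\frac{(\alpha_i)_{N+1}}{(\beta_i)_N}\cdot E_6(\alpha_0,\ldots,\alpha_4,N).
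$$
\end{theorem}

Conditions (i) and (ii) say exactly that $S_n^*$ is again a Dougall sum. If in addition $\max a_i\leq N\leq p-1+a_0-\max a_i$, we get $S_N\equiv(\alpha_0+a_0)\,\Omega\pmod{p^6}$. The case $\alpha_0=\cdots=\alpha_5=\frac13$ of this congruence is a theorem of Long and Ramakrishna \cite{LR}.

Finally we return to $\gamma=1$ and the quotients
$$
Q_r(\alpha,\beta)=\frac{F_{p^{r+1}-1}(\alpha,\beta)}{F_{p^r-1}(\alpha^*,\beta^*)}.
$$
Koblitz \cite{Koblitz} conjectured that, degenerate cases aside, $Q_r$ has a limit for all $\alpha,\beta\in\Z_p$, ordinary or not. We follow the account of Diamond \cite{Diamond}, who gave a sufficient condition for this.

\begin{theorem}\label{koblitz}
Let $p$ be an odd prime.

\smallskip\noindent{\rm(i)} For almost all $(\alpha,\beta)\in\Z_p^2$, we have $\lim_{r\to\infty}Q_r(\alpha,\beta)=K$.

\smallskip\noindent{\rm(ii)} There is a dense $G_\delta$ subset of $\Z_p^2$ on which every $Q_r$ is defined and the sequence $(Q_r)$ is unbounded.
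\end{theorem}

So the conjecture is false, and it stays false if any meagre set of pairs is excluded. Theorems \ref{sharp}(iii) and \ref{koblitz} concern generic parameters. We do not decide the non-vanishing of $R$, or the convergence of $Q_r$, for every rational pair.

The two lemmas on which everything rests are proved in Section \ref{slem}. Section \ref{sgauss} contains the proofs of Theorems \ref{main} and \ref{orders} and of Corollary \ref{dwork}. Theorems \ref{sharp} and \ref{reg} are proved in Section \ref{srem}, Theorem \ref{dougall} in Section \ref{sdougall}, and Theorem \ref{koblitz} in Section \ref{skoblitz}.

\section{Two auxiliary lemmas}\label{slem}

The quantity \eqref{type} increases to infinity with $g$. Hence $\cA_h$ lies in the ring $\Z_p\langle\bX\rangle$ of series whose coefficients tend to $0$, and it is stable under affine substitutions with coefficients in $\Z_p$. It is immediate that $\cA_0\subset\cA_1\subset\cdots$, that $\cA_0$ is a ring containing $\Z_p[[p\bX]]$, and that each $\cA_h$ is an $\cA_0$-module. If $h\leq p-2$, every series in $\cA_h$ is constant modulo $p$.

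\begin{lemma}\label{gamma}
Let $L_1,\ldots,L_q$ be affine functions on $\Z_p^s$ with integer coefficients, and let $\sigma_i=\pm1$. If $\sum_i\sigma_iL_i$ is constant, then $\prod_i\G(L_i)^{\sigma_i}$ is of type $0$.
\end{lemma}

\begin{proof}
Write $L_i(\bu+p\bX)=L_i(\bu)+p\ell_i(\bX)$, so that $\sum_i\sigma_i\ell_i=0$. By \eqref{FE}, the quotient $\G(L_i(\bu)+p\ell_i)/\G(p\ell_i)$ is a unit of $\Z_p[[p\bX]]$. So it is enough to treat $\prod_i\G(p\ell_i)^{\sigma_i}$.

For $x\in p\Z_p$ we have $\G(x)\equiv1\pmod p$ and, by \cite[Section 7.1.5]{Robert},
$$
\log\G(x)=\G'(0)\,x-\sum_{\substack{g\geq3\\ g\text{ odd}}}\frac{\lambda_g\,x^g}{g(g-1)},\qquad
\lambda_g=\lim_{r\to\infty}\frac1{p^r}\sum_{\substack{0<k<p^r\\p\nmid k}}k^{1-g}.
$$
The last sum is always divisible by $p^{r-1}$, and it is divisible by $p^r$ if $p-1\nmid g-1$. Thus $\nu_p(\lambda_g)\geq-1$, and $\nu_p(\lambda_g)\geq0$ unless $p-1\mid g-1$. Our product is $\exp\Lambda$, where
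$$
\Lambda=\sum_{g\geq3\text{ odd}}\Lambda_g,\qquad
\Lambda_g=-\frac{\lambda_g\,p^g}{g(g-1)}\sum_i\sigma_i\ell_i^g.
$$

We claim that the coefficients of $\Lambda_g$ have valuation at least $g-(g-1)/(p-1)$. This is clear for $g<p$. For $g=p$ it follows from $\sum_i\sigma_i\ell_i^p\equiv(\sum_i\sigma_i\ell_i)^p=0\pmod p$. For $g>p$, put $v=\nu_p(g(g-1))$; we need $v-\nu_p(\lambda_g)\leq(g-1)/(p-1)$. If $v\leq1$, this holds because $(g-1)/(p-1)$ exceeds $1$, and is at least $2$ when it is an integer. If $v\geq2$, then $g\geq p^v$, so $(g-1)/(p-1)\geq v+1$. The claim follows.

Consequently, for $n\geq1$ the coefficients of degree $g$ in $\Lambda^n/n!$ have valuation at least
$$
g-\frac{g-n}{p-1}-\frac{n-1}{p-1}=g-\frac{g-1}{p-1}.
$$
Hence $\exp\Lambda\in\cA_0$.
\end{proof}

For the second lemma, let $\alpha_1,\ldots,\alpha_d,\beta_1,\ldots,\beta_d$ be affine functions of $\bz\in\Z_p^s$ with integer coefficients. Assume that

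\smallskip\noindent(A) the linear parts of the $\alpha_i$ are non-zero modulo $p$ and pairwise non-proportional;

\smallskip\noindent(B) at least one $\beta_j$ is identically $1$, and if $\beta_j$ is not identically $1$, then its linear part is not a multiple of that of any $\alpha_i$.

\smallskip\noindent In this setting we write $t_k=\prod_i(\alpha_i)_k/(\beta_i)_k$ and $T_N=\prod_i(\alpha_i)_{N+1}/(\beta_i)_N$.

\begin{lemma}\label{division}
Let $\phi(\bz,x)$ be a function of type $h$ on $\Z_p^{s+1}$, where $h+d\leq p-1$. Suppose that
\begin{equation}\label{vanish}
\sum_{k=0}^mt_k\,\phi(\bz,k)=0
\end{equation}
whenever $m\in\N$, $\alpha_i(\bz)=-m$ for some $i$, and $\prod_j(\beta_j)_m\neq0$. Then there is a unique function $E$ of type $h+d$ such that
$$
\sum_{k=0}^Nt_k\,\phi(\bz,k)=T_N\cdot E(\bz,N)
$$
for all $\bz\in\Z_p^s$ and $N\in\N$ with $\prod_j(\beta_j)_N\neq0$.
\end{lemma}

\begin{proof}
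Uniqueness holds because the pairs $(\bz,N)$ for which $T_N$ is defined and non-zero are dense in $\Z_p^{s+1}$. For existence we work on one residue class. Put $\bz=\bu+p\bX$ and $x=x_0+pY$, where $\bu\in\Z^s$ and $0\leq x_0<p$. Then $\alpha_i=\alpha_i(\bu)+p\ell_i(\bX)$ with $\ell_i$ linear. Fewer than $p$ hyperplanes cannot cover $\F_p^s$. So, after a change of variables in $GL_s(\Z_p)$, we may assume that the coefficient of $X_1$ in each $\ell_i$ is a unit.

\smallskip\noindent\emph{Step 1: the backward sum.} Let $\cL$ be the ring of series $\sum_{i\in\Z}c_iX_1^i$, where $c_i\in\Z_p\langle X_2,\ldots,X_s,Y\rangle$ and $c_i\to0$ as $i\to+\infty$. It contains $\Z_p\langle\bX,Y\rangle$. Negative exponents of $X_1$ count negatively in the total degree of a monomial. For $m\in\N$, consider
$$
W_m=\phi(\bz,x-m)\prod_{i=1}^d\frac{(\beta_i+x-m)_m}{(\alpha_i+x-m)_{m+1}}.
$$
Each linear factor here is either a unit of $\Z_p[[p\bX,pY]]$, or $p$ times a polynomial of degree one over $\Z_p$. Call it singular in the second case. A singular factor of the denominator has the form $p(\lambda X_1+\ell)$, where $\lambda\in\Z_p^\times$ and $\ell$ has degree at most one in the other variables. We have
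$$
\frac1{\lambda X_1+\ell}=\sum_{n\geq0}\frac{(-\ell)^n}{(\lambda X_1)^{n+1}}\in\cL,
$$
and in every monomial of this series both the total degree and the $X_1$-degree are at most $-1$.

Each of the $2d$ Pochhammer symbols has $\fl{m/p}$ or $\fl{m/p}+1$ singular factors. Let $e$ be the number of singular factors in the denominator minus the number in the numerator. Then $|e|\leq d$. The factors coming from $\beta_j=1$ do not involve $X_1$. Therefore
$$
W_m=p^{-e}uw,\qquad u\in\cA_h,\quad w\in\cL,
$$
where every monomial of $w$ has total degree at most $-e$ and $X_1$-degree at most $-e-\fl{m/p}$.

A coefficient of $W_m$ of total degree $g\geq0$ involves only coefficients of $u$ of degree at least $g+e$. Its valuation is at least $g-(g+e+h-1)/(p-1)$ if $g+e\geq1$, and at least $-e\geq g$ otherwise. In both cases it is at least
\begin{equation}\label{bound}
g-\frac{g+h+d-1}{p-1}.
\end{equation}
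Likewise, the coefficient of $X_1^i$ in $W_m$ involves only coefficients of $u$ of degree at least $i-d+\fl{m/p}$. So for fixed $i$ it tends to $0$ in the Gauss norm as $m\to\infty$. Summing separately for each power of $X_1$, we obtain a series
$$
E=\sum_{m=0}^\infty W_m
$$
whose coefficients also obey \eqref{bound}. In particular $E\in p^{-d}\cL$.

\smallskip\noindent\emph{Step 2: vanishing of the polar part.} Substitute $Y=n\in\N$, and put $N=x_0+pn$. For $m>N$ the term $W_m$ becomes $0$, because $(1+N-m)_m=0$. Writing $k=N-m$ in the other terms, we find in $\cL[1/p]$ that
\begin{equation}\label{Phi}
E|_{Y=n}\cdot\prod_i(\alpha_i)_{N+1}=\Phi:=\sum_{k=0}^N\phi(\bz,k)\prod_i(\alpha_i)_k(\beta_i+k)_{N-k}.
\end{equation}
Here $\Phi\in\Z_p\langle\bX\rangle$, and $\Phi=\prod_j(\beta_j)_N\cdot\sum_{k\leq N}t_k\phi(\bz,k)$ at every point where $\prod_j(\beta_j)_N\neq0$. By (B), such points are dense in each hyperplane $\alpha_i=-m$. So \eqref{vanish} shows that $\Phi$ vanishes on this hyperplane for $0\leq m\leq N$.

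Up to a unit of $\Z_p\langle\bX\rangle[1/p]$, the polynomial $\prod_i(\alpha_i)_{N+1}$ is a product of factors $X_1-\rho(X_2,\ldots,X_s)$, one for each of these hyperplanes that meets our residue class. The $\rho$ are distinct by (A), and $\Phi(\rho,X_2,\ldots,X_s)=0$ for each of them. Since $\Z_p\langle X_2,\ldots,X_s\rangle$ is a domain, we may divide $\Phi$ by these factors one after another within $\Z_p\langle\bX\rangle$. As $\prod_i(\alpha_i)_{N+1}$ is invertible in $\cL[1/p]$, it follows that $E|_{Y=n}$ contains no negative power of $X_1$.

This holds for all $n\in\N$, which is dense in $\Z_p$. Hence $E$ itself contains no negative power of $X_1$. Since $h+d\leq p-1$, the bound \eqref{bound} exceeds $-1$ for every $g\geq0$. So $E$ has coefficients in $\Z_p$, and $E\in\cA_{h+d}$. Now \eqref{Phi} is an identity of convergent power series, and evaluating it gives the lemma.
\end{proof}

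We record how $t_k$ is compared with $t_k^*=\prod_i(\alpha_i^*)_k/(\beta_i^*)_k$. Separating the multiples of $p$ in $(x)_k$ and using \eqref{FE}, we get
\begin{equation}\label{poch}
(x)_k=(-1)^k\,\frac{\G(x+k)}{\G(x)}\cdot p^\mu(x^*)_\mu,\qquad\mu=\bigg\lceil\frac{k-\res{-x}_p}{p}\bigg\rceil.
\end{equation}
In particular, $(x)_N\neq0$ implies $(x^*)_{\fl{N/p}}\neq0$. Taking $k=pn$, we also obtain
\begin{equation}\label{U}
t_n^*=U(pn)\,t_{pn},\qquad U(x)=\prod_{i=1}^d\frac{\G(\alpha_i)\G(\beta_i+x)}{\G(\alpha_i+x)\G(\beta_i)}.
\end{equation}
By Lemma \ref{gamma}, $U$ is of type $0$ in $(\bz,x)$. Below, $\chi$ denotes the characteristic function of $p\Z_p$.

\section{The exact $p$-adic Gauss identity}\label{sgauss}

\begin{proof}[Proof of Theorem \ref{main}]
We apply Lemma \ref{division} with $d=2$, $h=0$, upper parameters $\alpha,\beta$, lower parameters $\gamma,1$, and
$$
\phi=D-K\chi(x)U(x).
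$$
On each residue class, $p\alpha^*=\alpha+a$, $p\beta^*=\beta+b$ and $p\gamma^*=\gamma+c$. Together with Lemma \ref{gamma}, this shows that $\phi$ is of type $0$. By \eqref{U} and $1^*=1$,
$$
\sum_{k=0}^Nt_k\phi(k)=DF_N-KF^*_{\fl{N/p}}.
$$

It remains to check \eqref{vanish}. By symmetry we may take $\alpha=-m$. Write $m=pm_1+a$, so that $\alpha^*=-m_1$. Note that $\res{\beta-\gamma}_p=c-b+pe_2$ and $(\gamma-\beta)^*=\gamma^*-\beta^*+e_2$. Hence \eqref{poch} gives
\begin{align*}
(\gamma)_m&=(-1)^m\frac{\G(\gamma-\alpha)}{\G(\gamma)}\,p^{m_1+e_1}(\gamma^*)_{m_1}(\gamma^*-\alpha^*)_{e_1},\\
p^{e_2}(\gamma^*-\beta^*)_{e_2}(\gamma-\beta)_m&=(-1)^m\frac{\G(\gamma-\alpha-\beta)}{\G(\gamma-\beta)}\,p^{m_1+e_3}(\gamma^*-\beta^*)_{m_1}(\gamma^*-\alpha^*-\beta^*)_{e_3}.
\end{align*}
If $(\gamma)_m\neq0$, we may divide the second equation by the first to get
\begin{equation}\label{term}
D\cdot\frac{(\gamma-\beta)_m}{(\gamma)_m}=K\cdot\frac{(\gamma^*-\beta^*)_{m_1}}{(\gamma^*)_{m_1}}.
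\end{equation}
By \eqref{CV}, this is the required equality $DF_m=KF^*_{m_1}$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{dwork}]
Here $D=1$. Let $1\leq i\leq r$, so that $\res{N}_{p^i}=\res{-\gamma}_{p^i}$. Each of $(\alpha)_{N+1}$ and $(\beta)_{N+1}$ has $\fl{N/p^i}+1$ factors divisible by $p^i$. Each of $N!$ and $(\gamma)_N$ has $\fl{N/p^i}$ such factors, and thus none when $i=r$. Hence $(\gamma)_N\neq0$ and $\nu_p(T_N)\geq2r$, and \eqref{exact} applies.
\end{proof}

\begin{proof}[Proof of Theorem \ref{orders}]
Let
$$
w_n=(-1)^n\frac{(\gamma)_n(\alpha+n+1)_{l-n}(\beta+n+1)_{l-n}}{(l-n)!},
$$
so that the weights in \eqref{ordersc} are the $w_n^*$. We first prove the polynomial identity
\begin{equation}\label{wid}
\sum_{n=0}^lw_nF_n=(1+\alpha+\beta-\gamma)_l.
\end{equation}
Both sides have degree at most $l$ in $\alpha$, so it suffices to take $\alpha=-m$ with $0\leq m\leq l$. Then $w_n=0$ for $n<m$. Writing $n=m+i$ and using \eqref{CV} twice, we see that the left side is
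$$
(-1)^m(\gamma-\beta)_m\sum_{i=0}^{l-m}(-1)^i\binom{l-m}{i}(\gamma+m)_i(\beta+m+i+1)_{l-m-i}
=(-1)^m(\gamma-\beta)_m(1+\beta-\gamma)_{l-m}.
$$
This equals $(1-m+\beta-\gamma)_l$, which proves \eqref{wid}.

Since $a,b\leq j\leq c$, we have $D=1$, and \eqref{poch} yields
\begin{equation}\label{V}
T_{pn+j}=p^2\,V(pn+j)\,T_n^*,\qquad
V(x)=\frac{\G(\alpha+x+1)\G(\beta+x+1)\G(\gamma)\G(1)}{\G(\alpha)\G(\beta)\G(\gamma+x)\G(1+x)}.
\end{equation}
The function $V$ is of type $0$. So for fixed $\alpha,\beta,\gamma$, Theorem \ref{main} gives a series $f(Y)=\sum_gf_gY^g\in\cA_2$ with
$$
F_{pn+j}-KF_n^*=p^2\,T_n^*f(n),\qquad0\leq n\leq l.
$$
Multiply by $w_n^*$, sum over $n$, and use \eqref{wid}. The two sides of \eqref{ordersc} are then seen to differ by
$$
p^2(\alpha^*)_{l+1}(\beta^*)_{l+1}\sum_{g\geq0}f_g\sum_{n=0}^l\frac{(-1)^nn^g}{n!\,(l-n)!}.
$$
Up to sign, the inner sum is a Stirling number of the second kind. It is an integer, and it vanishes for $g<l$. Also $(l+1)!$ divides $(x)_{l+1}$ for every $x\in\Z_p$. Hence the difference has valuation at least
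$$
l+2+2\nu_p\big((l+1)!\big)-\bigg\lfloor\frac{l+1}{p-1}\bigg\rfloor.
$$
This equals $l+2$ if $l<p-2$, and $l+1$ if $l=p-2$. If $l\geq p-1$, put $q=\fl{(l+1)/p}\geq1$. Then $\nu_p((l+1)!)\geq q$ and $(l+1)/(p-1)\leq q+1+q/(p-1)<2q+1$, so the valuation is again at least $l+2$.
\end{proof}

\section{The remainder term}\label{srem}

In this section $\gamma=1$. By the uniqueness of $E$, the function $R$ is symmetric, and it is of type $2$. From \eqref{term} we have
\begin{equation}\label{Kint}
K(-m,-n)=\binom{m+n}{m}\bigg/\binom{\fl{m/p}+\fl{n/p}}{\fl{m/p}},\qquad m,n\in\N.
\end{equation}
Define an operator by
$$
\nabla f(\alpha,\beta)=\alpha(\alpha+\beta)f(\alpha+1,\beta)-\alpha^2f(\alpha,\beta).
$$
Since $\nabla t_k=\big((\alpha+k)(\beta+k)-k^2\big)t_k=T_k-T_{k-1}$, where $T_{-1}=0$, we have
\begin{equation}\label{contig}
\nabla F_N=T_N.
\end{equation}

\begin{lemma}\label{rec}
For all $\alpha,\beta\in\Z_p$,
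\begin{equation}\label{recR}
\alpha(\alpha+\beta)R(\alpha+1,\beta)-\alpha^2R(\alpha,\beta)=1-\chi(\alpha)K(\alpha,\beta).
\end{equation}
\end{lemma}

\begin{proof}
By \eqref{Kint} and continuity, $(\alpha+\beta)K(\alpha+1,\beta)$ equals $\alpha K(\alpha,\beta)$ if $p\nmid\alpha$, and $p(\alpha^*+\beta^*)K(\alpha,\beta)$ if $p\mid\alpha$. Also $(\alpha+1)^*=\alpha^*+\chi(\alpha)$. With $N=p^r-1$, we deduce from \eqref{contig} and \eqref{U} that
$$
\nabla\big(KF^*_{\fl{N/p}}\big)=\chi(\alpha)K\cdot p^2T^*_{\fl{N/p}}=\chi(\alpha)K\,U(p^r)\,T_N.
$$
Now let $\alpha,\beta\notin-\N$. Apply $\nabla$ to \eqref{exact} and divide by $T_N$. This gives
$$
(\alpha+p^r)(\alpha+\beta)E(\alpha+1,\beta,1,N)-\alpha^2E(\alpha,\beta,1,N)=1-\chi(\alpha)K\,U(p^r).
$$
Letting $r\to\infty$ proves \eqref{recR} for these $\alpha,\beta$, and continuity gives the rest.
\end{proof}

\begin{proof}[Proof of Theorem \ref{sharp}]
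(i) As $p\geq5$, a function of type $2$ is constant modulo $p$ on each residue class. So $E(\alpha,\beta,1,x)\equiv R(-a,-b)\pmod p$ for $x\equiv-1\pmod p$. For $\alpha=\beta=-p$ we have $F_{p-1}=\binom{2p}p-1$, $K=\frac12\binom{2p}p$ and $T_{p-1}=p^2$. Wolstenholme's congruence $\binom{2p}p\equiv2\pmod{p^3}$ thus gives $R(0,0)\equiv0\pmod p$. By \eqref{recR},
\begin{equation}\label{recab}
R(-a,-b)=\frac{a+b}{a}\,R(1-a,-b)-\frac1{a^2},\qquad1\leq a\leq p-1.
\end{equation}
The case $b=0$ and the symmetry of $R$ give $R(0,-b)\equiv\varepsilon(0,b)\pmod p$. The numbers $\varepsilon(a,b)$ satisfy the same recurrence in $a$, so $R(-a,-b)\equiv\varepsilon(a,b)\pmod p$. Finally, \eqref{p3} follows from $T_{p-1}\equiv(\alpha+a)(\beta+b)\pmod{p^3}$.

\smallskip\noindent(ii) Fix $b$. Suppose that $p$ divides $\varepsilon(a,b)$ and $\varepsilon(a+k,b)$, where $0\leq a<a+k<p$. Iterating \eqref{recab} and clearing denominators, we see that $a$ is a root modulo $p$ of
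$$
\sum_{i=1}^k\ \prod_{n=1}^{i-1}(X+n)^2\prod_{n=i+1}^k(X+n)(X+b+n).
$$
This polynomial has degree at most $2k-2$. It is non-zero modulo $p$, since its value at $-k$ is $(k-1)!^2$. So among the gaps between consecutive zeros of $a\mapsto\varepsilon(a,b)\bmod p$, at most $2k-2$ have length $k$. With $k_0=\fl{p^{1/3}}$, the number of zeros is therefore at most
$$
1+\sum_{k=1}^{k_0}(2k-2)+\frac{p-1}{k_0+1}<2p^{2/3}.
$$
Summing over $b$ gives (ii).

\smallskip\noindent(iii) The zero set of a non-zero convergent power series on $\Z_p^2$ is closed and, by the theorems of Strassmann and Fubini, has measure zero. So it suffices to show that $R$ does not vanish identically on any residue class. Suppose that it vanishes on the class of $(u,v)$. Iterating \eqref{recR} from $\alpha$ to $\alpha+p$, we get on this class, for $\alpha\notin\Z$,
$$
\sum_{i=0}^{p-1}\frac{(\alpha+\beta)_i}{(\alpha)_i}\cdot\frac{1-\chi(\alpha+i)K(\alpha+i,\beta)}{(\alpha+i)^2}=0.
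$$
Exactly one term contains $K$. Hence there are polynomials $P_1\neq0$ and $P_2$ in two variables with $P_1K=P_2$ on $p\Z_p\times(v+p\Z_p)$. But by \eqref{FE}, $K(-pm,\beta)$ is a polynomial of degree $(p-1)m$ in $\beta\in v+p\Z_p$. For large $m$ this is a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{reg}]
By \eqref{FE}, $\psi(x+1)-\psi(x)$ is $1/x$ if $p\nmid x$, and $0$ if $p\mid x$. In particular $\psi(1)=\psi(0)=0$. Let
$$
\eta(x)=\frac{1-\chi(x)U(x)}{x},\qquad\rho(\alpha,\beta)=(1-\alpha-\beta)R(1-\alpha,1-\beta).
$$
Since $U$ is of type $0$ and $U(0)=1$, the function $\eta$ extends to a function of type $1$, with $\eta(0)=-U'(0)=\psi(\alpha)+\psi(\beta)$. So $\phi=\eta-\rho$ is of type $2$, and $\sum_{k\leq N}t_k\phi(k)=G_N-\rho F_N$. As $p^{2r}\mid T_{p^r-1}$, Lemma \ref{division} with $h=d=2$ proves the theorem once \eqref{vanish} is checked.

If $\alpha$ or $\beta$ lies in $-\N$, write $F,F^*,G$ for the terminating sums, and put $\delta=G-\rho F$. We must show that $\delta=0$. Let $\alpha$ be a negative integer. Replacing $\alpha$ by $\alpha+1$ multiplies $t_k$ by $1+k/\alpha$, and $t^*_{k/p}$ by $1+\chi(\alpha)k/\alpha$. Hence
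$$
G(\alpha+1,\beta)-G(\alpha,\beta)=\frac{F-\chi(\alpha)F^*}{\alpha}=\frac{1-\chi(\alpha)K(-\alpha,1-\beta)}{\alpha}\cdot F.
$$
Here we used $F=KF^*$, and the relation $K(\alpha,\beta)K(-\alpha,1-\beta)=1$ for $p\mid\alpha$, which follows from \eqref{FE} and \eqref{refl}. On the other hand, $(\alpha+\beta)F(\alpha+1,\beta)=\alpha F$ by \eqref{contig}. So
$$
(\rho F)(\alpha+1,\beta)-(\rho F)(\alpha,\beta)=-\big(\alpha R(-\alpha,1-\beta)+(1-\alpha-\beta)R(1-\alpha,1-\beta)\big)F.
$$
By \eqref{recR} at $(-\alpha,1-\beta)$, the two differences are equal. Thus $\delta(-m,\beta)=\delta(0,\beta)$ for all $m\in\N$. By symmetry, $\delta(0,-n)=\delta(0,0)$ for all $n\in\N$. So the continuous function $\delta(0,\beta)=\psi(\beta)-\rho(0,\beta)$ is constant. It vanishes at $\beta=1$, and the proof is finished.
\end{proof}

\section{The exact $p$-adic Dougall identity}\label{sdougall}

\begin{proof}[Proof of Theorem \ref{dougall}]
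We take $\bz=(\alpha_0,\ldots,\alpha_4)$ and $d=6$. Then (A) and (B) hold, with $\beta_0=1$. By (i) and (ii), for $1\leq i<j\leq5$ we have
\begin{align*}
\res{-\beta_{ij}}_p&=p-1+a_0-a_i-a_j,&\beta_{ij}^*&=1+\alpha_0^*-\alpha_i^*-\alpha_j^*.
\end{align*}
Similarly $\res{-\beta_i}_p=p-1+a_0-a_i$ and $\beta_i^*=1+\alpha_0^*-\alpha_i^*$ for every $i$, and $\alpha_1^*+\cdots+\alpha_5^*=2\alpha_0^*+1$. On the residue classes satisfying (i) and (ii), put
$$
\phi=\alpha_0+2x-\Omega\,\chi(x)U(x)(p\alpha_0^*+2x),
$$
and put $\phi=0$ on the others. By Lemma \ref{gamma}, $\phi$ is of type $0$. On the former classes, \eqref{U} gives $\sum_{k\leq N}t_k\phi(k)=S_N-p\,\Omega S^*_{\fl{N/p}}$. By Lemma \ref{division} and symmetry, it suffices to prove $S_m=p\,\Omega S^*_{m_1}$, where $m_1=\fl{m/p}$, when $\alpha_0=-m$ and when $\alpha_5=-m$.

Let $\alpha_0=-m$. The identity $(z)_k(1-m-z)_{m-k}=(-1)^m(z)_{m-k}(1-m-z)_k$, applied to $z=\alpha_0,\ldots,\alpha_5$, shows that $t_{m-k}=t_k$. The weight $2k-m$ changes sign under $k\mapsto m-k$, so $S_m=0$. In the same way $S^*_{m_1}=0$.

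Let $\alpha_5=-m$, so that $m=pm_1+a_5$. Dougall's formula \cite[Theorem 3.5.1]{AAR} can be written as
$$
S_m=(-1)^m(\alpha_0)_{m+1}\frac{(\beta_{12})_m(\beta_{13})_m(\beta_{23})_m}{(\beta_1)_m(\beta_2)_m(\beta_3)_m(\beta_4)_m},
$$
and it also applies to $S^*_{m_1}$. By (i) and (ii), each of the seven symbols $(x)_m$ here has $\res{-x}_p\geq a_5$, so $\mu=m_1$ in \eqref{poch}. For $(\alpha_0)_{m+1}$ we have $\mu=m_1+1$, since $a_0\leq a_5$. Moreover $\alpha_0+m+1=\beta_5$, $\beta_i+m=\beta_{i5}$, and $\beta_{ij}+m=1-\beta_{k4}$ for $\{i,j,k\}=\{1,2,3\}$. Therefore
$$
S_m=(-1)^{a_5+1}p\cdot\frac{\prod_{i=1}^5\G(\beta_i)\prod_{k=1}^3\G(1-\beta_{k4})}{\G(\alpha_0)\prod_{1\leq i<j\leq3}\G(\beta_{ij})\prod_{i=1}^4\G(\beta_{i5})}\cdot S^*_{m_1}.
$$
By \eqref{refl} and (ii), $\prod_{k=1}^3\G(1-\beta_{k4})\G(\beta_{k4})=(-1)^{1+a_0+a_5}$ and $(-1)^{a_0}/\G(\alpha_0)=-\G(1-\alpha_0)$. So the factor in front of $S^*_{m_1}$ is $p\,\Omega$.
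\end{proof}

\section{A conjecture of Koblitz}\label{skoblitz}

Again let $\gamma=1$. We first locate the zeros of $F_{p^r-1}$.

\begin{lemma}\label{zeros}
Let $r\geq0$ and $0\leq m,n<p^r$. Then the polynomial
$$
f(x,y)=F_{p^r-1}(-m+p^rx,\,-n+p^ry)\bigg/\binom{m+n}{m}
$$
lies in $\Z_p[x,y]$. Modulo $p$, it is $1$ if $m+n<p^r$, and $1-x-y$ if $m+n\geq p^r$.
\end{lemma}

\begin{proof}
We use induction on $r$, the case $r=0$ being trivial. Let $\alpha=-m+p^rx$ and $\beta=-n+p^ry$, and write $m=pm_1+a$, $n=pn_1+b$. Then $\alpha^*=-m_1+p^{r-1}x$ and $\beta^*=-n_1+p^{r-1}y$. Iterating \eqref{V} with $j=p-1$ shows that
\begin{equation}\label{Txy}
T_{p^r-1}=p^{2r}xy\cdot(\text{a unit of }\Z_p\langle x,y\rangle).
\end{equation}
By Kummer's theorem, $\nu_p\binom{m+n}m\leq r<2r$. Let $f_1$ be the polynomial attached to $r-1,m_1,n_1$. Then \eqref{exact} and \eqref{Kint} give
$$
f\equiv\frac{K(\alpha,\beta)}{K(-m,-n)}\cdot f_1\pmod{p\Z_p\langle x,y\rangle}.
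$$
The gamma quotient in $K$ is a unit of type $0$, so it contributes $1$ modulo $p$. If $a+b<p$, there is no other factor. If $a+b\geq p$, there is the further factor
$$
1-\frac{p^{r-1}(x+y)}{1+m_1+n_1}.
$$
As $1\leq1+m_1+n_1<2p^{r-1}$, this is $1-x-y$ if $m_1+n_1=p^{r-1}-1$, and is $1$ modulo $p$ otherwise. Now $m+n\geq p^r$ holds in exactly two cases, which exclude each other: either $m_1+n_1\geq p^{r-1}$, or $m_1+n_1=p^{r-1}-1$ and $a+b\geq p$. This completes the induction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{koblitz}]
(i) In Lemma \ref{zeros}, either $f$ takes only unit values, or $x\mapsto f(x,y)$ is an isometry of $\Z_p$ onto itself for each $y\in\Z_p$. Since $\nu_p\binom{m+n}m\leq r$, the set where $\nu_p(F_{p^r-1})\geq r+k$ has measure at most $p^{-k}$ for each $k\geq1$. By the Borel--Cantelli lemma, almost every pair satisfies $\nu_p(F_{p^r-1})\leq3r/2$ for all large $r$. The dash operation preserves Haar measure, so the same is true of $F^*_{p^r-1}$. For such pairs, \eqref{dworkc} gives $\nu_p(Q_r-K)\geq r/2$ for all large $r$.

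\smallskip\noindent(ii) For $k\in\N$, let $O_k$ be the set of pairs such that
$$
|F_{p^{r+1}-1}(\alpha,\beta)|_p>p^k\,|F_{p^r-1}(\alpha^*,\beta^*)|_p\qquad\text{for some }r.
$$
This set is open, and we claim that it is dense. By Theorem \ref{sharp}(iii) and the continuity of $E$, every non-empty open set contains a ball on which $E(\alpha,\beta,1,p^{r+1}-1)\neq0$ for all large $r$. For large $r$, we can choose integers $m,n$ in $[(p-1)p^r,p^{r+1})$ such that
$$
(\alpha,\beta)=(-m+p^{r+1}x,\,-n+p^{r+1}y)
$$
lies in this ball for all $x,y\in\Z_p$. Then $\fl{m/p}+\fl{n/p}\geq p^r$. Take $y=2$. By Lemma \ref{zeros} and Hensel's lemma, there is an $x\equiv-1\pmod p$ with $F_{p^r-1}(\alpha^*,\beta^*)=0$. At this point \eqref{exact} and \eqref{Txy} give
$$
F_{p^{r+1}-1}(\alpha,\beta)=T_{p^{r+1}-1}\cdot E(\alpha,\beta,1,p^{r+1}-1)\neq0.
$$
So $(\alpha,\beta)\in O_k$, which proves the claim.

On each residue class, $F_{p^r-1}(\alpha^*,\beta^*)$ is a non-zero polynomial in $\alpha,\beta$. So the set $O_r'$ where it does not vanish is also open and dense. By Baire's theorem, $\bigcap_kO_k\cap\bigcap_rO_r'$ is a dense $G_\delta$ set. On it every $Q_r$ is defined and $\sup_r|Q_r|_p=\infty$.
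\end{proof}

\end{document}
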